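\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\cb}[1]{(\!(#1)\!)}
\newcommand{\term}[1]{\textbf{\textit{#1}}}
\newcommand{\f}{\mathbf f}
\newcommand{\m}{\vec m}
\newcommand{\Rhat}{\widehat{\mathbb R}}
\newcommand{\HH}{\mathbb H}

\title{\bf Return Times and the Thurston Algorithm\\ for Real Quadratic Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the behavior of the Thurston algorithm for every admissible real quadratic combinatorics and every starting point. The algorithm diverges exactly when the two critical points first return to the interval between them at the same time $q\ge2$. It then tends to one of two ideal points of moduli space. Otherwise it converges, apart from one known period two oscillation. This gives a complete test for realizability, and settles three conjectures of Bonifant, Milnor and Sutherland: two are true, and the third holds outside the oscillating case.
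\end{abstract}

\section{Introduction.}

The subject of this paper is the Thurston algorithm for real quadratic rational maps with real critical points, in the form given by Bonifant, Milnor and Sutherland \cite{BMS}. They proved that it converges, with one exception, whenever a minimal combinatorics is realized by a rational map. They had no general test for realizability, and their account of the obstructed case was largely conjectural. We will show that both questions are answered by two integers $r_-$ and $r_+$, the first return times of the critical points to the closed interval between them.

Section~\ref{s-comb} defines these return times, and sorts the edges of a combinatorics into those which will persist under the algorithm and those which will collapse.

Section~\ref{s-alg} describes the algorithm and states the main result, Theorem~\ref{T-main}. It assumes neither minimality nor realizability.

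Section~\ref{s-obs} treats the case $r_-=r_+\ge2$. Here a cross-ratio doubles at regular intervals, which forces the maps to degenerate at an explicit rate and identifies their ideal limit.

Section~\ref{s-bounds} proves that the maps stay bounded in all other cases. The main step uses harmonic measure from a point which is pulled back along with the marked points. The remaining estimates adapt the real method of de Melo and van Strien \cite[Ch.~II, \S4]{MvS}. (Compare \cite{vS} for real entire maps.)

Section~\ref{s-conv} deduces convergence from the contraction argument of Douady and Hubbard \cite{DH}. Convergence in spite of colliding marked points was proved earlier by Selinger \cite{S} for polynomials and by Jung \cite{J} for quadratic matings.

Section~\ref{s-cons} shows that a minimal combinatorics is obstructed if and only if $r_-=r_+\ge2$. Previously the shape $-+-$ was known to be obstructed, there was a sufficient condition for obstruction in the shape $+-+$, and the unimodal case was settled only when a critical point is periodic \cite[\S\S7, 8]{BMS}, using work of Filom \cite{F}. Some families were also known to be unobstructed \cite{FP,SS}. The theory of Rees, Shishikura and Tan Lei \cite{T} shows that an obstructed quadratic map has a Levy cycle, and their ``good'' Levy cycles are the model for the rotating arcs of Section~\ref{s-comb}. However, our proofs use neither that theory nor Thurston's existence theorem. This last section also settles Conjectures 7.3, 7.4 and 8.15 of \cite{BMS}, and proves one half of their Conjecture~6.13.

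\section{Combinatorics}\label{s-comb}

Following \cite[\S2]{BMS}, a list $\m=\cb{m_0,\ldots,m_n}$ of integers in $[0,n]$ is an \term{admissible combinatorics} if it has two properties.
\begin{itemize}
\item Read cyclically, it increases strictly from its smallest entry to its largest, and then decreases strictly back.
\item The extreme entries are $0$ and $n$; or they are $1$ and $m_0=n$; or they are $m_n=0$ and $n-1$.
\end{itemize}
The indices $j_-<j_+$ of the extreme entries are the \term{critical points}, and these entries are the \term{critical values}.

Close up $[0,n]$ to a circle by adding an arc from $n$ to $0$. The critical points cut this circle into two closed \term{half-circles}: the middle one $M=[j_-,j_+]$, and the outer one $E$. Let $I\subset[0,n]$ be the interval between the critical values, and call the closed complementary arc $G$ the \term{gap}. Extend $j\mapsto m_j$ to a circle map $\f$ which carries each half-circle homeomorphically onto $I$.

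If $0<j_-<j_+<n$, the combinatorics has \term{shape} $+-+$ or $-+-$ according as $\f$ decreases or increases on $M$. In every other case some critical value lies in $M$; these cases include the \term{unimodal} ones. The combinatorics is \term{polynomial} if a critical point is fixed, that is, if $m_0=0$ or $m_n=n$. Except in the polynomial and $-+-$ cases, $\f$ is increasing on $E$. Finally, $\m$ is \term{minimal} if every index is critical or postcritical, and every interval $[j-1,j]$ has a forward image containing a critical point.

We need a fixed point $\alpha$ in the interior of $M$. If there is an integer one we use it. If not, we choose $\f$ to have one, in the unit interval of $M$ on which $m_j-j$ changes sign. In the polynomial case we take $\alpha$ next to a fixed critical point, with no integer in between. The \term{marked points} are $0,\ldots,n$ and $\alpha$. A \term{marked arc} is a closed arc with marked endpoints, and an \term{edge} is a marked arc with no marked point inside. The image of a marked arc is a marked arc.

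\subsection*{Return times.}

Let $g$ be a homeomorphism of the circle which agrees with $\f$ on $E$ and maps $M$ onto $G$.

\begin{definition}
The \term{return time} $r_\pm$ is the least $r\ge1$ with $\f^{r}(j_\pm)\in M$. The combinatorics is \term{balanced} if $r_-=r_+\ge2$.
\end{definition}

Until it returns, the orbit of $j_\pm$ is also an orbit of $g$. A finite forward orbit of a homeomorphism is periodic, so both return times are finite. A balanced combinatorics has no critical value in $M$, so its shape is $+-+$ or $-+-$.

For example, Wittner's realizable combinatorics $\cb{5,6,4,1,0,2,3}$ has $M=[1,4]$, with orbits $1\mapsto6\mapsto3$ and $4\mapsto0\mapsto5\mapsto2$. It is not balanced. The obstructed example $\cb{3,5,4,1,0,2}$ of \cite{BMS} has the same $M$, with $1\mapsto5\mapsto2$ and $4\mapsto0\mapsto3$. It is balanced.

By a \term{cycle of edges} we mean distinct edges $e_i$, indexed by $i$ modulo some $p\ge1$, with $\f(e_i)\supset e_{i+1}$.

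\begin{lem}\label{L-ret}
\textup{(a)} If $r_-=r_+=q\ge2$, then the arcs $M_i=g^i(M)$ with $0\le i<q$ are pairwise disjoint, and $M_q\subset M$.

\textup{(b)} Every combinatorics of shape $-+-$ has $r_-=r_+=2$.

\textup{(c)} If $\f$ is increasing on $E$, and $E$ contains a cycle of $p$ edges, then $r_-=r_+=p\ge2$.
\end{lem}

\begin{proof}
(a) Suppose that $M_i$ meets $M$ for some $0<i<q$, and take the least such $i$. The endpoints of $M_i$ lie outside $M$, so $M$ lies in the interior of $M_i$, and hence in the interior of $M_{si}$ for all $s\ge1$. For $s\ge0$ and $0<t<i$, the arc $M_{si+t}$ is disjoint from $M_{si}\supset M$. Thus the critical points never return, which is impossible. This proves disjointness. The arc $M_q$ has both endpoints in $M$ and misses $M_1\subset E$, so it lies in $M$.

(b) Since $\f$ maps the integers of $[0,j_-]$ injectively into $[0,m_0]$, we have $m_0\ge j_-$. Similarly $m_n\le j_+$. Also $m_0<m_n$, since $\f$ decreases on $E$. So both critical values, $0$ and $n$, map into $M$.

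(c) Remove the interiors of the $e_i$ from the circle, and let $A_i$ be the remaining component which follows $e_i$. Since $g$ preserves orientation and $g^{-1}(e_{i+1})\subset e_i$ for all $i$, we have $g(A_i)\subset A_{i+1}$. Say $M\subset A_0$. Then $g^t(M)$ misses $M$ unless $p$ divides $t$, and $g^p$ is an increasing map of $A_0$ into itself. If $g^p(j_-)<j_-$ or $g^p(j_+)>j_+$, that critical point would move monotonically away from $M$ and never return. Therefore $g^p(M)\subset M$, and $r_\pm=p$. Finally $p\neq1$, since $g(M)=G$ is not contained in $M$.
\end{proof}

\subsection*{Collapsing edges.}

\begin{definition}
An edge $e$ is \term{persistent} if $\f^i(e)$ contains a critical point for infinitely many $i$, and \term{collapsing} otherwise. A collapsing edge is \term{idle} if $\f^p(e)=e$ for some $p\ge1$. Let $\Omega$ be the union of $\{\alpha\}$ and the idle edges.
\end{definition}

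\begin{lem}\label{L-idle}
All high iterates of $\f$ map a collapsing edge onto a union of idle edges. The set $\Omega$ contains no critical point or critical value, and $\f$ permutes its components homeomorphically. The two edges adjacent to any component of $\Omega$ are persistent.
\end{lem}

\begin{proof}
There are finitely many marked arcs, so the images of a collapsing edge eventually run through a cycle of arcs which avoid the critical points. If $A$ is one of these, some iterate $\f^p$ is a homeomorphism of $A$. It permutes the marked points of $A$, so every edge of $A$ is idle.

The map $\f$ permutes the idle edges and their endpoints, and none of these edges contains a critical point. Thus $\f$ is a homeomorphism of $\Omega$. The only preimage of a critical value is a critical point, so $\Omega$ contains no critical value.

If the edge $J$ is adjacent to a component $L$, then $\f(J)$ covers an edge adjacent to $\f(L)$. Hence $\f^p(J)\supset J$ for some $p\ge1$. If $J$ were collapsing, it would be idle by the first statement, and so would belong to $L$.
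\end{proof}

The \term{simplified combinatorics} is obtained by shrinking each collapsing edge to a point, and then forgetting the marked points which are neither critical nor postcritical. It is \term{exceptional} if it is $\cb{1,3,4,3,1,0}$ or its mirror image $\cb{5,4,2,1,2,4}$.

\section{The Algorithm}\label{s-alg}

We work with maps in Epstein normal form,
$$f(x)=\frac{\mu x}{1+2\kappa x+x^2},\qquad \mu\ne0 .$$
The critical points are $\pm1$, and $0$ is a fixed point. It is convenient to use also the coordinate $u=1/x$. Setting $u_\pm=1/f(\pm1)$, we have
\begin{equation}\label{E-u}
\frac1f=\frac{u+2\kappa+1/u}{\mu},\qquad \mu=\frac4{u_+-u_-},\qquad \kappa=\frac{u_++u_-}{u_+-u_-}.
\end{equation}

A \term{configuration} is a placement of the marked points in $\Rhat$, in the correct cyclic order, with $j_\pm$ at $\pm1$ and $\alpha$ at $0$. Thus $M=\{|x|\le1\}$ and $E=\{|u|\le1\}$, while the gap is the bounded $u$-interval with endpoints $u_\pm$.

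Given a configuration $x^k$, let $f_k$ be the Epstein map with $f_k(\pm1)=x^k_{\f(j_\pm)}$, and let $\mu_k,\kappa_k$ be its parameters. The \term{pullback} $x^{k+1}=T(x^k)$ is defined by
$$f_k(x_j^{k+1})=x^k_{\f(j)},$$
where $x_j^{k+1}$ is chosen in the half-circle which contains $j$. After the substitution $x=\tan\pi t$, this is the algorithm of \cite[\S4]{BMS}.

The moduli space of real quadratic maps has the following coordinates \cite[Theorem 6.1, Corollary 6.3]{BMS}. Conjugate $f$, preserving orientation, to the unique map $(az^2+b)/(cz^2+d)$ with $ad-bc>0$ and $a^2+c^2=b^2+d^2$. If $z=\tan\pi t$, then $f(\Rhat)$ is an arc in $\mathbb R/\mathbb Z$ of length $\Delta$ with midpoint $\Sigma/2$. Points with $\Delta=1$ lie on the ideal boundary.

For $0<v<1$, let $F_v$ be the Epstein map with $u_+=v$ and $u_-=1/v$. From now on $c$ and $C$ are positive constants, which may depend on $\m$ and $x^0$ but not on $k$.

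\begin{theo}\label{T-main}
Let $\m$ be any admissible combinatorics, and $x^0$ any starting configuration.
\begin{enumerate}
\item[\textup{(1)}] Suppose that $\m$ is balanced, with $r_\pm=q$. Then
$$|\mu_k|\ge c\,4^{k/q},\qquad |\kappa_k/\mu_k|\le C\,2^{-k/q},$$
and if $q\ge3$ also $|\kappa_k|\ge c\,2^{k/q}$. The conjugacy classes of the $f_k$ converge to the ideal point $(\Sigma,\Delta)=(-\frac12,1)$ for the shape $+-+$, and to $(\frac12,1)$ for the shape $-+-$.
\item[\textup{(2)}] Suppose that $\m$ is not balanced, and that its simplified combinatorics is not exceptional. Then the $f_k$ converge exponentially fast to a critically finite map with the simplified combinatorics, independent of $x^0$. The marked points also converge, and an edge shrinks to a point if and only if it is collapsing.
\item[\textup{(3)}] In the remaining case, after reversing orientation if necessary, there is a number $0<v<1$ such that $f_{2k}\to F_v$ and $f_{2k+1}\to F_{(1-v)/(1+v)}$ exponentially fast.
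\end{enumerate}
\end{theo}

The proof occupies the next three sections. We measure the length $|A|$ of an arc using $x$ on $M$ and $u$ on $E$; this is comparable to spherical length. For a marked arc, $|A|_k$ is its length in the configuration $x^k$.

\subsection*{Cross-ratios.}

For disjoint arcs $J=[t_1,t_2]$ and $J'=[t_3,t_4]$, with $t_1<t_2<t_3<t_4$, set
$$R(J,J')=\frac{(t_2-t_1)(t_4-t_3)}{(t_3-t_2)(t_4-t_1)}.$$
Since $\log(1+R)=\int_J\int_{J'}(s-t)^{-2}\,ds\,dt$, this quantity is M\"obius invariant and increases when either arc is enlarged. If $J$ and $J'$ lie in one half-circle, and $B$ is the arc between them in that half-circle, we call them a \term{collar} of $B$. In this case clearly
\begin{equation}\label{E-collar}
|B|\le\frac{\min(|J|,|J'|)}{R(J,J')}\le\frac2{R(J,J')}.
\end{equation}

\begin{lem}\label{L-cr}
If $f$ is an Epstein map and $J,J'$ are disjoint arcs in one half-circle, then
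$$R\big(f(J),f(J')\big)=(1-\delta)\,R(J,J')\qquad\text{with}\quad \delta\ge|J|\,|J'|/4.$$
If each of the two arcs ends at a critical point, then $\delta>1/2$.
\end{lem}

\begin{proof}
In the coordinate $t=x$ or $t=u$ the half-circle is $[-1,1]$, and $f$ is a M\"obius function of $t+1/t$. Direct computation gives
$$1-\delta=\frac{(1-t_1t_2)(1-t_3t_4)}{(1-t_2t_3)(1-t_1t_4)},\qquad
\delta=\frac{(t_3-t_1)(t_4-t_2)}{(1-t_2t_3)(1-t_1t_4)}.$$
The denominator is at most $4$. If $t_1=-1$ and $t_4=1$, then $2\delta=1+(t_3-t_2)/(1-t_2t_3)$.
\end{proof}

\section{Strong Obstructions}\label{s-obs}

We first give a test for convergence to the two ideal points.

\begin{lem}\label{L-ideal}
Consider a sequence of Epstein maps for which $\mu$ has constant sign, and both $u_+$ and $u_-$ tend to zero. Then $(\Sigma,\Delta)\to(\frac12\operatorname{sgn}\mu,\,1)$.
\end{lem}

\begin{proof}
In the coordinate $z=(1+x)/(1-x)$ the map is
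$$z\mapsto\frac{(u_++1)z^2-(u_-+1)}{(u_+-1)z^2-(u_--1)},$$
with determinant $8/\mu$, and the gap shrinks to $z=-1$. If $\mu<0$, replace $z$ by $-1/z$. This makes the determinant positive, and the gap now shrinks to $z=+1$. To reach the canonical form we rescale by the unique $\lambda>0$ with $\lambda^6c^2+\lambda^4a^2=\lambda^2d^2+b^2$. All four coefficients tend to $\pm1$, so $\lambda\to1$. Hence the gap shrinks to $t=-\frac14\operatorname{sgn}\mu$, and the midpoint of its complement tends to $\frac14\operatorname{sgn}\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}\,\textup{(1)}]
By Lemma~\ref{L-ret}, the marked arcs $M_0=M$, $M_1=G,\ldots,M_{q-1}$ are disjoint. Let $J_i,J'_i$ be the closures of the two complementary components adjacent to $M_i$. They lie in $E\cap I$, where $\f=g$. Taking indices modulo $q$, the homeomorphism $g$ maps each $M_i$ into $M_{i+1}$. Therefore $\f(J_i)$ and $\f(J_i')$ cover $J_{i+1}$ and $J'_{i+1}$, in some order.

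Let $\rho_k(i)$ be the value of $R(J_i,J_i')$ in the configuration $x^k$. Both $J_0$ and $J_0'$ end at critical points, so Lemma~\ref{L-cr} gives
$$\rho_{k+1}(i)\ge\rho_k(i+1)\quad\text{for all }i,\qquad \rho_{k+1}(0)\ge2\rho_k(1).$$
Thus $\rho_k(i)\ge c\,2^{k/q}$ for all $i$. When $q=2$ we have $\rho_k(0)=\rho_k(1)$, so in fact $\rho_k(0)\ge c\,2^k$.

The arcs $J_0,J_0'$ form a collar of an arc $B\subset E$ which contains $M_1,\ldots,M_{q-1}$. By \eqref{E-collar}, $|B|_k\le2/\rho_k(0)$. Let $h$ be the inverse branch of $f_{k-1}$ with values in $E$. The arc $h(M)$ has the collar $h(J_0),h(J_0')$, whose cross-ratio is at least $\rho_{k-1}(0)$. So $|h(M)|\le2/\rho_{k-1}(0)$. This arc contains the point $u=0$, which is a preimage of $x=0$. It also contains $M_{q-1}$, so it meets $B$. Since $G\subset B$, the critical values of $f_k$ satisfy
$$|u_\pm|\le 2/\rho_k(0)+2/\rho_{k-1}(0)\le C\,2^{-k/q}.$$
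This bounds $\kappa_k/\mu_k=(u_++u_-)/4$. The multiplier $\mu_k$ is negative for the shape $+-+$ and positive for $-+-$, so Lemma~\ref{L-ideal} identifies the limit.

Next, $|\mu_k|=4/|G|_k$. If $q=2$, then $|G|_k\le|B|_k\le C\,2^{-k}$. If $q\ge3$, then one of $J_1,J_1'$ lies in $B$, so \eqref{E-collar} gives $|G|_k\le|B|_k/\rho_k(1)\le C\,4^{-k/q}$.

Finally let $q\ge3$. Then $h(J_2),h(J_2')$ is a collar of $h(M_2)=G$, and neither $G$ nor this collar contains $u=0$. By \eqref{E-collar}, the distance from $u=0$ to $G$ is at least $\rho_{k-1}(2)\,|G|_k$. Hence $|\kappa_k|\ge2\rho_{k-1}(2)$ by \eqref{E-u}.
\end{proof}

\begin{rem}
For $q\ge3$, the point $u=0$ lies on the same side of $G$ as $M_{q-1}$. Hence $\kappa_k\to-\infty$ if $M_0,M_1,M_{q-1}$ are in positive cyclic order, and $\kappa_k\to+\infty$ otherwise. This confirms the limits conjectured in \cite[\S7]{BMS} for $\cb{2,3,4,6,4,0,1}$ and $\cb{4,5,0,1,2,3}$. We make no claim about a limit for $\kappa_k$ when $q=2$.

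The growth rate of $\mu_k$ cannot be improved in general. For $\cb{2,3,0,1}$, a symmetric gap $[-s_k,s_k]$ pulls back by the rule $s_k=2s_{k+1}/(1+s_{k+1}^2)$. Thus $s_k=\tanh(2^{-k}t)$ for some $t>0$, and $|\mu_k|=2/s_k\sim2^{k+1}/t$.
\end{rem}

\section{A Priori Bounds}\label{s-bounds}

Throughout this section and the next, $\m$ is not balanced.

\begin{prop}\label{P-bound}
The parameters $(\mu_k,\kappa_k)$ stay in a compact subset of $\{\mu\ne0\}$, and every persistent edge satisfies $|e|_k\ge c$.
\end{prop}

The proof will use a standard square root estimate. Given a sequence of probability measures $\omega_k$ on $\Rhat$, each positive on arcs, write $\omega_k(A)$ for the measure of the marked arc $A$ in the configuration $x^k$.

\begin{lem}\label{L-sqrt}
Suppose that $\omega_k(\f(A))\le C\omega_{k+1}(A)$ for every marked arc $A$, and that $\omega_k(\f(A))\le C\omega_{k+1}(A)^2$ when $A$ contains a critical point. Then $\omega_k(e)\ge c$ for every persistent edge $e$.
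\end{lem}

\begin{proof}
Some image $A=\f^s(e)$ contains a critical point and satisfies $\f^p(A)=A$ with $p\ge1$. Then $\omega_k(A)\le C^p\omega_{k+p}(A)^2$, so $\omega_{k+p}(A)\ge\min(\omega_k(A),C^{-p})$. Thus $\omega_k(A)$ is bounded below, and so is $\omega_{k+s}(e)\ge C^{-s}\omega_k(A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-bound}]
First let $\m$ be polynomial. One fixed change of coordinate turns every $f_k$ into $z\mapsto\mu_kz(1-z)$. By the choice of $\alpha$, all finite marked points are then nonnegative. The critical value $\mu_k/4$ is at least $1/2$. For $k\ge1$ it is at most $1$, being an $f_{k-1}$-preimage of a nonnegative number. Thus $2\le\mu_k\le4$ and $|\kappa_k|=\mu_k/2-1$. Lemma~\ref{L-sqrt} now applies to normalized length.

In all other cases Lemma~\ref{L-ret} shows that $\f$ is increasing on $E$, and that $E$ contains no cycle of edges. Choose any point $o_0$ in the upper half-plane $\HH$, and let $o_{k+1}$ be the unique $f_k$-preimage of $o_k$ in $\HH$. Let $\omega_k$ be harmonic measure on $\Rhat$ as seen from $o_k$.

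\medskip
\textbf{Step 1. The derivative.} Choose orientation preserving M\"obius coordinates in the source and target of $f_k$ so that it becomes $y\mapsto y^2$, with $E=[0,\infty]$ and $o_{k+1}=e^{i\theta}$. Here $0<\theta<\pi/2$, and $o_k=e^{2i\theta}$. Then
\begin{equation}\label{E-half}
\omega_k(G)=2\theta/\pi=2\,\omega_{k+1}(M).
\end{equation}
Comparing Poisson kernels, the absolute derivative of $f_k$ with respect to the measures $\omega_{k+1}$ and $\omega_k$ is
\begin{equation}\label{E-D}
D(y)=\frac{4|y|\cos\theta}{|y+e^{i\theta}|^2}.
\end{equation}
In particular $D\le1$ on $E$. (This is a case of L\"owner's lemma.)

\medskip
\textbf{Step 2. The gap is often large.} Let $N$ be the number of edges. For each $k$, some edge $e$ has $\omega_k(e)\ge1/N$. If $e\subset I$, then $e$ is covered by the image of an edge $e^*\subset E$, and $\omega_{k+1}(e^*)\ge\omega_k(e)$ by Step~1. Repeat this construction for as long as the edge lies in $I$. Since $E$ contains no cycle, we reach an edge of $G$ within $N$ steps. Thus
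\begin{equation}\label{E-often}
\omega_{k+i}(G)\ge1/N\qquad\text{for some }0\le i\le N.
\end{equation}

\textbf{Step 3. The gap is always large.} Choose a quasiconformal homeomorphism $\psi_0$ of the sphere which commutes with complex conjugation, and carries $x^0$ to $x^1$ and $o_0$ to $o_1$. Let $K$ be its dilatation. Inductively, suppose that $\psi_k$ carries $(x^k,o_k)$ to $(x^{k+1},o_{k+1})$. It matches the critical values and gap of $f_k$ with those of $f_{k+1}$. So it has a lift $\psi_{k+1}$ which preserves $E$ and satisfies
$$f_{k+1}\circ\psi_{k+1}=\psi_k\circ f_k.$$
This lift is again symmetric and $K$-quasiconformal, and it carries $(x^{k+1},o_{k+1})$ to $(x^{k+2},o_{k+2})$.

By Mori's theorem \cite{A}, a $K$-quasiconformal homeomorphism of the unit disk which fixes the origin is H\"older with exponent $1/K$ and constant $16$. Hence $\omega_{k+1}(G)\le C\omega_k(G)^{1/K}$ for all $k$. Together with \eqref{E-often}, this gives $\omega_k(G)\ge c$ for all $k$.

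\medskip
\textbf{Step 4. Conclusion.} By \eqref{E-half}, the angle $\theta$ is now bounded away from zero. So $\omega_{k+1}$ is uniformly comparable to $dy/(1+y^2)$, and \eqref{E-D} gives $D(y)\le C|y|/(1+y^2)$. Thus $D$ is at most a constant times the $\omega_{k+1}$-distance to the nearest critical point. Lemma~\ref{L-sqrt} applies, and $\omega_k(e)\ge c$ for all persistent edges.

Consider the two edges adjacent to the component of $\Omega$ containing $\alpha$. By Lemma~\ref{L-idle} they are persistent, and they lie in $M\cap I$, one on each side of $\alpha$. Also $\omega_k(E)\ge1/2$ for $k\ge1$, by \eqref{E-half}. So the three arcs cut out by $-1,0,1$ all have harmonic measure bounded below. This confines $o_k$ to a compact subset of $\HH$, and makes $\omega_k$ uniformly comparable to length.

It follows that the persistent edges, the gap, and the two arcs into which $\alpha$ cuts $I$ all have length bounded below. Therefore $u_\pm$ are bounded and $|u_+-u_-|\ge c$. By \eqref{E-u}, the parameters stay in a compact set.
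\end{proof}

\begin{prop}\label{P-shrink}
There is a number $\lambda<1$ such that $|e|_k\le C\lambda^k$ for every collapsing edge.
\end{prop}

\begin{proof}
By Proposition~\ref{P-bound}, the maps $f_k$ are uniformly Lipschitz, and their inverse branches are uniformly H\"older with exponent $1/2$. So by Lemma~\ref{L-idle} it suffices to treat the components $L$ of $\Omega$ which are not points.

The two edges adjacent to $L$ form a collar contained in $I$. Let $\rho_k(L)$ be its cross-ratio in $x^k$. Pull back the collar of $\f(L)$ by the inverse branch of $f_k$ which carries $\f(L)$ to $L$. We obtain two arcs contained in the collar of $L$. Their images are persistent edges, so their lengths are at least some $c>0$. Lemma~\ref{L-cr} now gives
$$\rho_{k+1}(L)\ge(1-c^2/4)^{-1}\rho_k(\f(L)).$$
Thus all $\rho_k(L)$ grow exponentially, and \eqref{E-collar} completes the proof.
\end{proof}

\section{Convergence and the Exceptional Case}\label{s-conv}

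Identify the two endpoints of each collapsing edge, and let $\overline P$ be the resulting cyclically ordered set. By Propositions~\ref{P-bound} and~\ref{P-shrink}, the points $j_-,\alpha,j_+$ remain distinct in $\overline P$, and so do $\alpha$ and the two critical values. Let $Y$ be the space of configurations of $\overline P$, regarded as degenerate configurations of the original marked points.

The formulas defining $T$ make sense on $Y$. An edge is collapsing exactly when all the edges in its image are, so $T(Y)\subset Y$. Near any compact subset of $Y$ the map $T$ is H\"older with exponent $1/2$, since it is given by square roots.

Choose a representative for each point of $\overline P$, including $j_\pm$ and $\alpha$, and let $y^k\in Y$ record the positions of these representatives in $x^k$. By the two propositions, the $y^k$ stay in a compact subset of $Y$, and $x^k$ is exponentially close to $y^k$. Hence $y^{k+1}$ is exponentially close to $T(y^k)$.

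The space $Y$ is the real slice of the Teichm\"uller space of the sphere marked by $\overline P$. On it, $T$ is the restriction of the Thurston pullback map $\sigma$ of the associated real branched covering \cite[\S2]{BMS}. We use the following standard facts \cite{DH,BCT}. The Teichm\"uller metric $d$ is a continuous Finsler metric with compact closed balls. The coderivative of $\sigma$ is the push-forward $f_*$, acting on quadratic differentials with at most simple poles at the marked points. This operator does not increase the $L^1$ norm, and it preserves the norm of $Q$ only if $Q=\frac12f^*f_*Q$.

In particular $\sigma$ does not increase distances. Summing the errors, we find $\lambda<1$ with
\begin{equation}\label{E-shadow}
d\big(y^{k+i},T^i(y^k)\big)\le C\lambda^k\qquad\text{for all }k,i\ge0.
\end{equation}

The next lemma combines the pole counting argument of \cite{DH,BCT} with a case of the classification in \cite[\S5]{BMS}. We include the short proof.

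\begin{lem}\label{L-contr}
Unless the simplified combinatorics is exceptional, there is an $\ell$ such that $\|D\sigma^\ell\|<1$ everywhere.
\end{lem}

\begin{proof}
Let $N=|\overline P|$ and $\ell=2N+2$, and let $V$ be the set of two critical values. Suppose that $\|D\sigma^\ell\|=1$ at some point. Then there are nonzero differentials $Q_0,\ldots,Q_\ell$, each a multiple of the pullback of the next. Their sets of poles $Z_i\subset\overline P$ have at least four elements, and $Z_i$ is the full preimage of $Z_{i+1}\smallsetminus V$. Thus
$$|Z_i|-4\ge2\,(|Z_{i+1}|-4).$$
It follows that $|Z_i|=4$ for $i\ge N$, and that $V\subset Z_i$ for $i>N$. Since $\f(Z_i)\subset Z_{i+1}$, the set $Z_{2N+1}$ contains the whole postcritical set $P_0$. It contains no critical point. So $\f$ maps $P_0$ onto $P_0\smallsetminus V$, at most two-to-one. This forces $P_0=V\cup\{a,b\}$, with two of these four points inside each half-circle, and with each such pair mapping onto $\{a,b\}$.

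One critical value is $0$ or $n$, so at most one lies inside $M$. If none does, then the arc of $M$ from $a$ to $b$ is invariant and hence collapsing, which contradicts $a\ne b$ in $\overline P$. So exactly one does. After reversing orientation and relabeling if necessary, the order is
$$v_1<a<j_-<b<v_2<j_+,$$
where $\f(j_-)=v_2$ and $\f(j_+)=v_1$. Monotonicity on the two half-circles gives $\f(v_1)=\f(v_2)=a$ and $\f(a)=\f(b)=b$. This is $\cb{1,3,4,3,1,0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}\,\textup{(2)}]
On a closed ball containing the $y^k$ and the geodesics between them, we have $\|D\sigma^\ell\|\le\eta<1$. By \eqref{E-shadow},
$$d(y^{k+\ell+1},y^{k+\ell})\le\eta\,d(y^{k+1},y^k)+C\lambda^k.$$
Hence $y^k$, and with it $x^k$, converges exponentially fast to a fixed point of $T$ in $Y$. This fixed point is unique, since $\sigma^\ell$ strictly decreases distances. The corresponding Epstein map realizes the dynamics on $\overline P$, and is the limit of the $f_k$.
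\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}\,\textup{(3)}]
We use the notation of the last lemma. The points $b$ and $\alpha$ coincide in $\overline P$, since both are fixed in the decreasing half-circle. The following computation is that of \cite[Proposition 5.2]{BMS}. After one pullback of any point of $Y$, the point $a$ lies at $u=0$. Moreover the two critical values have a common image, so that $u_+u_-=1$. The associated map is therefore some $F_v$. The next critical values are the two preimages of $a$, that is, the roots of $u+2\kappa+1/u=0$ with $\kappa=(v^2+1)/(v^2-1)$. So the next map is $F_{v'}$ with $v'=(1-v)/(1+v)$.

Since $v\mapsto v'$ is an involution, the maps associated with $T^i(y^k)$ have period two in $i\ge1$. By \eqref{E-shadow}, the sequences $f_{2k}$ and $f_{2k+1}$ are Cauchy, with exponential rate, and their limits have the stated form.
\end{proof}

\section{Consequences}\label{s-cons}

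A combinatorics is \term{obstructed} if no rational map realizes it, and \term{strongly obstructed} if $\mu_k\to\pm\infty$. By Theorem~\ref{T-main}, strongly obstructed is equivalent to balanced.

\begin{coro}\label{C-real}
A minimal combinatorics is obstructed if and only if $r_-=r_+\ge2$. In particular, every minimal unimodal combinatorics is unobstructed.
\end{coro}

\begin{proof}
A rational map realizing a balanced combinatorics would have a fixed point in the position prescribed for $\alpha$, by the intermediate value theorem. It would then yield a fixed point of $T$, contradicting Theorem~\ref{T-main}\,(1).

Conversely, let $\m$ be minimal and not balanced. Every arc between consecutive integers has infinitely many forward images containing a critical point, so it contains a persistent edge. Thus $\m$ is its own simplified combinatorics. It is realized by the limit in Theorem~\ref{T-main}\,(2), or in the exceptional case by $F_{\sqrt2-1}$ or its mirror image.
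\end{proof}

Together with Theorem~\ref{T-main}\,(1), this proves Conjectures 7.4 and 8.15 of \cite{BMS}.

\begin{rem}[Levy cycles]
Theorem~7.5 of \cite{BMS} says that a $+-+$ combinatorics is strongly obstructed if its increasing laps contain a cycle of at least two disjoint edges with a rotation number. This condition is also necessary. If $\m$ is balanced, label the arcs of Section~\ref{s-obs} so that $J_i$ follows $M_i$. Then $\f(J_i)\supset J_{i+1}$, and going backwards from any edge of $J_0$ leads to a cycle of edges. By Lemma~\ref{L-ret}(c) it has exactly $q$ edges, one in each $J_i$. These are disjoint, and they are permuted in cyclic order.
\end{rem}

\subsection*{The shift locus.}

The \term{shift locus} is the open set of classes with an attracting real fixed point whose real basin has a full $2$-shift as its complement \cite[\S6]{BMS}. Such maps have three real fixed points. Conjecture~7.3 of \cite{BMS} asserts that, for any admissible combinatorics, either only finitely many $f_k$ lie in the shift locus, or their classes converge to $(\pm\frac12,1)$.

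\begin{coro}
This assertion holds in cases \textup{(1)} and \textup{(2)} of Theorem~\ref{T-main}, for every starting point. For $\cb{1,3,4,3,1,0}$ it fails on a nonempty open set of starting points.
\end{coro}

\begin{proof}
Case (1) is immediate. For polynomial combinatorics we have $2\le\mu_k\le4$ when $k\ge1$, so $f_k$ is not in the shift locus.

In the rest of case (2), the limit map has no fixed critical point. Indeed, by Lemma~\ref{L-idle} a maximal arc of collapsing edges which maps into itself is a component of $\Omega$, and so contains no critical point. The limit therefore has just one real fixed point, which is repelling \cite[Lemma 3.1]{BMS}. Its other two fixed points are non-real, and the same is true of $f_k$ for large $k$.

For $\cb{1,3,4,3,1,0}$, start with $u_+=2/3$, $u_-=3/2$, and the point $a$ at $u=0$. The algorithm alternates between $F_{2/3}$ and $F_{1/5}$. In the coordinate $u$, the first of these is
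$$u\mapsto(26-5u-5/u)/24.$$
It is increasing and concave on $(0,1]$, with fixed points $(13\pm2\sqrt6)/29$. Let $\beta<0.28$ be the smaller one. The larger one attracts the interval $(\beta,1/\beta)$, which contains both critical values. So the two inverse branches map the complementary arc into itself with disjoint images, and $F_{2/3}$ lies in the shift locus. The same holds for nearby starting points, since the shift locus is open.
\end{proof}

\subsection*{The Filom--Pilgrim maps.}

For coprime positive integers $p,p'$, the combinatorics $j\mapsto j+p$ modulo $p+p'$ is realized by a map $\mathrm{FP}(p,p')$, as shown in \cite{FP}. The following is the second half of Conjecture~6.13 of \cite{BMS}. We do not address the first half, which concerns limits with $p$ fixed.

\begin{coro}
If $s=\min(p,p')\to\infty$, then $\mathrm{FP}(p,p')$ tends to the ideal point $(-\frac12,1)$.
\end{coro}

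\begin{proof}
Ignoring $\alpha$, number the edges cyclically as $e_i$, with $i$ modulo $p+p'$ and $e_0=M$. Then $G=e_p$, and $\f(e_i)=e_{i+p}$ for $i\ne0$. The map has only one real fixed point, so it has a fixed point in $\HH$. Let $\omega$ be harmonic measure from that point. Step~1 of Section~\ref{s-bounds} gives $\omega(e_{i+p})\le\omega(e_i)$ for $i\ne0$, and $\omega(G)=2\omega(M)$. Hence every edge has measure between $\omega(M)$ and $2\omega(M)$.

Let $J$ and $J'$ consist of the $s-1$ edges on either side of $M$. They form a collar of an arc $B\subset E$ which contains both $G$ and $e_{-p}$. The latter edge contains $u=0$. The complement of $B$ has measure at most $4s\,\omega(M)$. Computing the cross-ratio with chords of the unit disk,
$$R(J,J')=\frac{\sin\pi\omega(J)\,\sin\pi\omega(J')}{\sin\pi\omega(M)\,\sin\pi\omega(B)}\ge\frac{(s-1)^2}{\pi^2s}.$$
By \eqref{E-collar}, $|B|\to0$. So $u_\pm\to0$, and Lemma~\ref{L-ideal} applies with $\mu<0$.
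\end{proof}

\end{document}
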